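\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Kl}{\mathbf{Kl}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\Ul}{\mathcal{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
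\DeclareMathOperator{\Cody}{\mathsf{Cody}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Exact Scope of Density and Duality for Codensity Monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenke, Urbat, Milius and Wittrock proved that a dual adjunction and a dense functor together yield a codensity presentation of the monad of the adjunction. We replace density by a necessary and sufficient condition, and we characterize the monads for which the method gives a \emph{small} presentation. For accessible monads on sets we obtain a complete classification in terms of the support filters of their operations. A consistent finitary monad has a small presentation iff there is no proper class of measurable cardinals, and we give a sharp bound on the size of the sets needed. For infinitary operations the obstruction is a different one, namely indecomposable ultrafilters. Every accessible monad on sets has a small presentation if $V=L$, but it is consistent, relative to a supercompact cardinal, that no measurable cardinal exists and a monad with countable arities has none. We also prove that the lower Vietoris, sobrification and valuation monads on topological spaces have no small presentation.
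\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A codensity presentation describes a monad as the right Kan extension of a functor along itself~\cite{kock}. Since the forgetful functor of the Kleisli category always is such a presentation, the notion becomes informative only when the presenting functor is simpler than the monad. The most basic requirement of this kind is that its domain be small. The monad is then determined, on a proper class of objects, by a set of data.

A general source of presentations was found by Lenke, Urbat, Milius and Wittrock~\cite{lumw}. They call the diagram
\begin{equation}\label{eq:setting}
\begin{tikzcd}[column sep=35]
\Cc_0 \ar{r}{F} & \Cc \ar[bend right=20]{d}[swap]{L} \ar[phantom]{d}{\dashv}\\
\D_0^\op \ar{u}{E}[swap]{\simeq} \ar{r}{G^\op} & \D^\op \ar[bend right=20]{u}[swap]{R}
\end{tikzcd}
\end{equation}
a \emph{codensity setting} if $E$ is an equivalence, $FE\cong RG^\op$, and $G$ is dense. Their main theorem~\cite[Thm.~4.2]{lumw} says that $RL$ is then the pointwise codensity monad of $F$. Apart from pointwiseness, this also follows from a result of Do\~na Mateo~\cite[Prop.~2.15]{dona}, and Nickel~\cite{nickel} has recently given a strict and constructive version. All three results assume (co)density, and none of them says for which monads a setting with small $\D_0$ can be found. Two of the settings in~\cite{lumw}, those for the lower Vietoris monad and for sobrification, are in fact large.

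In this paper we settle both points. First, the conclusion of the theorem holds, with its canonical counit, \emph{if and only if} $G$ satisfies a weaker condition that we call $L$-density (Theorem~\ref{thm:criterion}). Second, call an endofunctor \emph{cosmall} if it is the pointwise right Kan extension of its restriction to a small full subcategory. On every locally small category we have (Theorem~\ref{thm:converse})
\[
\textbf{Monads with a Small Codensity Setting}\;=\;\textbf{Cosmall Monads}.
\]
For such a monad, \emph{every} dual adjunction inducing it has a small $L$-dense subcategory, even if $\D$ has no small dense one. These two theorems have formal proofs. They reduce the question to one about the underlying functor, and the main work of the paper is to answer that question for all accessible monads on $\Set$, that is, for all algebraic theories with a set of possibly infinitary operations.

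Each operation of such a theory has a \emph{support filter}, consisting of the sets of arguments that determine its value. We introduce a property of filters, \emph{tameness}, and prove (Theorem~\ref{thm:classification}):
\begin{center}
\emph{An accessible monad on $\Set$ has a small codensity setting iff all its support filters are tame.}
\end{center}
Analysing tameness, and refining the argument for finitary monads, gives the following picture.
\begin{enumerate}
\item A consistent accessible monad whose operations have least supports has a small codensity setting iff the measurable cardinals do not form a proper class (Theorem~\ref{thm:measurable}).
\item If $\Tm$ is finitary and $\kappa\ge|T\omega|$ is infinite, the free algebras on at most $\kappa$ generators present a monad with underlying functor $T\,\Ul_\kappa$, where $\Ul_\kappa X$ is the set of $\kappa^+$-complete ultrafilters on $X$ (Theorem~\ref{thm:finitary}). So if no measurable cardinal exists, every countable algebraic theory is presented by its countable free algebras.
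\item All $\lambda$-accessible monads have small codensity settings iff, for some $\kappa$, every $(\lambda,\kappa)$-indecomposable ultrafilter has a member of size ${<}\lambda$ (Theorem~\ref{thm:indec}). This holds if $V=L$. For $\lambda=\omega_1$ it can fail in a universe without measurable cardinals (Theorem~\ref{thm:independence}).
\end{enumerate}
Measurable cardinals are known to play this role for particular monads. The case of the identity monad goes back to Isbell~\cite{isbell}; see Ad\'amek, Brooke-Taylor, Campion, Positselski and Rosick\'y~\cite{abcpr}, who also treat vector spaces. For abelian groups there is the theorem of Ehrenfeucht and \L o\'s, which Lucyshyn-Wright~\cite{lw} has interpreted in terms of dual adjunctions. To our knowledge, the results for arbitrary theories and the role of indecomposable ultrafilters are new.

\smallskip\noindent\textbf{Outline.}
Sections~\ref{sec:background} and~\ref{sec:codensity} fix the terminology. Section~\ref{sec:main} contains the general theorems. Accessible monads are classified in Section~\ref{sec:accessible}, and the sharp bound for finitary monads is proved in Section~\ref{sec:finitary}. Section~\ref{sec:top} deals with hyperspaces and probabilistic powerdomains.

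\section{Categorical Background}\label{sec:background}

We work in ZFC. Categories are locally small, and a category equivalent to a small one is also called small. The letter $\kappa$ denotes an infinite cardinal and $\lambda$ an infinite regular cardinal.

\smallskip\noindent\textbf{Monads and Dual Adjunctions.}
For a monad $\Tm=(T,\eta,\mu)$ and $f\colon X\to TZ$ we put $f^\#=\mu_Z\circ Tf$. The forgetful functor of the Kleisli category $\Kl(\Tm)$ sends $X$ to $TX$ and $f$ to $f^\#$. A \emph{dual adjunction} $L\dashv R\colon\D^\op\to\Cc$ amounts to a natural bijection
\begin{equation}\label{eq:adj}
\Cc(X,RD)\cong\D(D,LX),\qquad f\mapsto\hat f.
\end{equation}
If it induces $\Tm$, then \eqref{eq:adj} identifies $\D(LZ,LX)$ with $\Kl(\Tm)(X,Z)$, compatibly with composition. Every monad is induced by a dual adjunction, for instance with $\D=\Kl(\Tm)^\op$. A monad on $\Set$ is \emph{consistent} if its unit has injective components.

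\smallskip\noindent\textbf{Dense Functors.}
A functor $G\colon\D_0\to\D$ is \emph{dense} if composition induces a bijection
\begin{equation}\label{eq:nerve}
\D(D,D')\to\mathrm{Nat}\big(\D(G-,D),\D(G-,D')\big)
\end{equation}
for all objects $D,D'$ of $\D$.

\smallskip\noindent\textbf{Filters.}
A filter may contain $\emptyset$; if it does not, it is \emph{proper}. It is \emph{principal} if it has a least member. The image of a filter $\fF$ on $X$ under $f\colon X\to Z$ is the filter $f\fF=\{V\subseteq Z\mid f^{-1}V\in\fF\}$. An ultrafilter is \emph{$\kappa^+$-complete} if it is closed under intersections of $\kappa$ members. A non-principal $\kappa^+$-complete ultrafilter exists iff there is a measurable cardinal greater than $\kappa$; see~\cite[Ch.~10]{jech}. We write (M) for the statement that the measurable cardinals do not form a proper class.

\smallskip\noindent\textbf{Set Functors and Supports.}
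A functor $H\colon\Set\to\Set$ is \emph{$\lambda$-accessible} if every $t\in HX$ lies in the image of $HS\to HX$ for some $S\subseteq X$ with $|S|<\lambda$. (For set functors this is equivalent to preservation of $\lambda$-filtered colimits.) It is \emph{finitary} if this holds for $\lambda=\omega$, and \emph{accessible} if it holds for some $\lambda$. These words apply to a monad through its underlying functor.

A subset $Y\subseteq X$ \emph{supports} $t\in HX$ if $Hg(t)=Hg'(t)$ for all maps $g,g'\colon X\to B$ that agree on $Y$. The set $\Supp(t)$ of all supports is the \emph{support filter} of $t$. The study of set functors through these filters goes back to Trnkov\'a~\cite{trnkova}. We need the following standard facts.

\begin{lem}\label{lem:supp}
Let $t\in HX$ and $f\colon X\to Z$.
\begin{enumerate}
\item $\Supp(t)$ is a filter. If $H$ is $\lambda$-accessible, it has a member of size ${<}\lambda$.
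\item $f\Supp(t)\subseteq\Supp(Hf(t))$, with equality if $f$ is injective on a support of $t$.
\item If $H$ is $\lambda$-accessible, $X\neq\emptyset$ and $t\ne t'$ in $HX$, then $Hr(t)\ne Hr(t')$ for some $r\colon X\to S$ with $|S|<\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $Y,Y'$ support $t$ and let $g,g'$ agree on $Y\cap Y'$. The map equal to $g$ on $Y$ and to $g'$ elsewhere agrees with $g'$ on $Y'$. Hence $Hg(t)=Hg'(t)$. The rest is clear.

(2) The inclusion is immediate. Let $f$ be injective on $Y\in\Supp(t)$, let $V$ support $Hf(t)$, and let $g,g'\colon X\to B$ agree on $f^{-1}V$. We may assume $B\ne\emptyset$. Choose $h,h'\colon Z\to B$ with $hf=g$ and $h'f=g'$ on $Y$, and with $h=h'$ outside $f[Y]$. They agree on $V$, so $Hg(t)=H(hf)(t)=H(h'f)(t)=Hg'(t)$.

(3) Let $i\colon S\hookrightarrow X$ be a non-empty common support of size ${<}\lambda$ and let $r$ be a retraction of $i$. Then $H(ir)$ fixes $t$ and $t'$.
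\end{proof}

\section{Codensity Monads}\label{sec:codensity}

Let $F,K\colon\A\to\Cc$ and $T\colon\Cc\to\Cc$ be functors. A natural transformation $\varphi\colon TF\to K$ exhibits $T$ as the \emph{pointwise right Kan extension} of $K$ along $F$ if, for every $X$, the morphisms
\[
p_f=\varphi_A\circ Tf\colon TX\to KA\qquad(f\colon X\to FA)
\]
form a limit cone over the comma category $X\downarrow F$. If $K=F$, there are unique natural transformations $\eta$ and $\mu$ with
\begin{equation}\label{eq:action}
\varphi\circ\eta F=\id\qquad\text{and}\qquad\varphi\circ\mu F=\varphi\circ T\varphi,
\end{equation}
and $\Cody(F)=(T,\eta,\mu)$ is the (pointwise) \emph{codensity monad} of $F$.

\begin{defi}[Small Presentation]
A \emph{small presentation} of a monad $\Tm$ is a functor $F$ with small domain whose pointwise codensity monad is isomorphic to $\Tm$. A \emph{small codensity setting} for $\Tm$ is a codensity setting \eqref{eq:setting} with $\D_0$ small and $RL\cong\Tm$.
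\end{defi}

Pointwiseness is automatic here if $\Cc$ is complete.

\begin{defi}[Cosmall Functor]
A functor $T\colon\Cc\to\Cc$ is \emph{determined} by a full subcategory $\B$ if, for every $X$, the morphisms $Tg\colon TX\to TB$ (for $g\colon X\to B$, $B\in\B$) form a limit cone over $X\downarrow\B$. It is \emph{cosmall} if it is determined by a small full subcategory.
\end{defi}

Being determined by $\B$ is the \emph{limit property} of Ad\'amek and Sousa~\cite{as}; see also~\cite{dona}.

\begin{lem}\label{lem:ran}
A pointwise right Kan extension $T$ of $K$ along $F$ is determined by every full subcategory $\B$ containing the objects $FA$. In particular, a functor determined by a full subcategory is determined by every larger one.
\end{lem}
\begin{proof}
Note that $p_f\circ Tg=p_{fg}$. Let $(x_g\colon Y\to TB)_{g\colon X\to B}$ be a cone. The morphisms $\varphi_A\circ x_f$ for $f\colon X\to FA$ form a cone by naturality of $\varphi$. So there is a unique $t\colon Y\to TX$ with $p_f\circ t=\varphi_A\circ x_f$ for all $f$, and this is the only candidate for a factorization of $(x_g)$. For $g\colon X\to B$ and $e\colon B\to FA$ we have
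\[
p_e\circ Tg\circ t=\varphi_A\circ x_{eg}=\varphi_A\circ Te\circ x_g=p_e\circ x_g.
\]
The $p_e$ are jointly monic, so $Tg\circ t=x_g$.
\end{proof}

For set functors we spell the definition out. A \emph{$\kappa$-family} of $H$ at $X$ consists of elements $x_g\in HB$, one for each map $g\colon X\to B$ with $|B|\le\kappa$, such that $Hh(x_g)=x_{hg}$ for all $h\colon B\to B'$ with $|B'|\le\kappa$. We call $H$ \emph{$\kappa$-determined} if every $\kappa$-family has the form $(Hg(t))_g$ for a unique $t\in HX$. This is automatic for $|X|\le\kappa$, and $H$ is cosmall iff it is $\kappa$-determined for some $\kappa$.

\begin{exa}\label{ex:id}
Let $\Ul_\kappa X$ be the set of $\kappa^+$-complete ultrafilters on $X$. A map $g\colon X\to B$ with $|B|\le\kappa$ induces $\bar g\colon\Ul_\kappa X\to B$, sending $W$ to the unique $b$ with $g^{-1}(b)\in W$. The assignment $W\mapsto(\bar g(W))_g$ is a bijection from $\Ul_\kappa X$ to the $\kappa$-families of the identity functor at $X$; see~\cite{abcpr}.
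\end{exa}

\section{Small Codensity Settings = Cosmall Monads}\label{sec:main}

We begin with the exact form of the theorem of~\cite{lumw}. The equivalence $E$ in \eqref{eq:setting} does not affect Kan extensions, so we take $F=RG^\op$. The counit $\varepsilon$ of the adjunction provides the \emph{canonical} transformation $\varphi=R\varepsilon G^\op\colon RLF\to F$.

\begin{defi}[$L$-Density]
Given a dual adjunction $L\dashv R\colon\D^\op\to\Cc$, a functor $G\colon\D_0\to\D$ is \emph{$L$-dense} if \eqref{eq:nerve} is bijective whenever $D=LX$ and $D'=LY$ with $X,Y\in\Cc$.
\end{defi}

\begin{thm}\label{thm:criterion}
The transformation $\varphi$ exhibits $RL$ as the pointwise right Kan extension of $F=RG^\op$ along itself iff $G$ is $L$-dense. In that case $\Cody(F)$ is the monad of the adjunction.
\end{thm}
\begin{proof}
For $f\colon X\to FD$ we have $p_f=R\hat f$. Cones with vertex $Y$ over $X\downarrow F$ are natural transformations $\Cc(X,F-)\to\Cc(Y,F-)$. So the first condition says that
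\[
\Cc(Y,RLX)\to\mathrm{Nat}\big(\Cc(X,F-),\Cc(Y,F-)\big),\qquad u\mapsto(f\mapsto R\hat f\circ u),
\]
is bijective for all $X,Y$. The transpose of $R\hat f\circ u$ is $\hat u\circ\hat f$. Hence \eqref{eq:adj} turns this map into \eqref{eq:nerve} for $D=LX$ and $D'=LY$. Finally, the unit and multiplication of the adjunction satisfy \eqref{eq:action}, by a triangle identity and naturality of $\varepsilon$.
\end{proof}

The next lemma produces $L$-dense subcategories without any information about $\D$.

\begin{lem}\label{lem:twostep}
Let $L\dashv R$ induce $\Tm$, and let $T$ be determined by $\B$. Let $\B'$ be a class of objects containing $B$ and $TB$ for all $B\in\B$. Then the full subcategory of $\D$ on the objects $LZ$ with $Z\in\B'$ is $L$-dense.
\end{lem}
\begin{proof}
In terms of the Kleisli category, we are given morphisms $x_f\colon Y\to TZ$, for $f\colon X\to TZ$ and $Z\in\B'$, such that
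\[
k^\#\circ x_f=x_{k^\#f}\qquad\text{for all $k\colon Z\to TZ'$ with $Z,Z'\in\B'$}.
\]
We must show that there is a unique $t\colon Y\to TX$ with $x_f=f^\#\circ t$ for all $f$. Taking $k=\eta h$ gives $Th\circ x_f=x_{Th\circ f}$ for every $h\colon Z\to Z'$. In particular the $x_{\eta g}$, for $g\colon X\to B$ and $B\in\B$, form a cone. Thus there is a unique $t$ with $Tg\circ t=x_{\eta g}$ for these $g$. This proves uniqueness. We verify $x_f=f^\#\circ t$ in three steps.

(1) Let $g\colon X\to Z$ with $Z\in\B'$. For every $h\colon Z\to B$ with $B\in\B$ we have $Th\circ x_{\eta g}=x_{\eta hg}=Th\circ Tg\circ t$. These $Th$ are jointly monic, so $x_{\eta g}=Tg\circ t$.

(2) Let $f\colon X\to TB$ with $B\in\B$. Since $TB\in\B'$ and $\mu_B=(\id_{TB})^\#$, step~(1) gives $x_f=\mu_B\circ x_{\eta f}=\mu_B\circ Tf\circ t=f^\#\circ t$.

(3) Let $f\colon X\to TZ$ with $Z\in\B'$. For every $h\colon Z\to B$ with $B\in\B$, step~(2) gives $Th\circ x_f=(Th\circ f)^\#\circ t=Th\circ f^\#\circ t$. Hence $x_f=f^\#\circ t$.
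\end{proof}

\begin{thm}\label{thm:converse}
For a monad $\Tm$ on a category $\Cc$, the following are equivalent:
\begin{enumerate}
\item $\Tm$ has a small codensity setting;
\item $\Tm$ has a small presentation;
\item the functor $T$ is cosmall;
\item for every dual adjunction $L\dashv R\colon\D^\op\to\Cc$ inducing $\Tm$, the category $\D$ has a small $L$-dense full subcategory.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) are Theorem~\ref{thm:criterion}, Lemma~\ref{lem:ran} and Lemma~\ref{lem:twostep}. For (4)$\Rightarrow$(1) take $\D=\Kl(\Tm)^\op$. Every object of $\D$ has the form $LX$, so $L$-density is density.
\end{proof}

\begin{rem}
(1) For complete $\Cc$, the implication (2)$\Rightarrow$(1) is observed in~\cite[Rem.~4.4]{lumw}, using a presheaf category built from the given presentation. Conditions (3) and (4) do not presuppose a presentation.

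(2) $L$-density is strictly weaker than density. Let $\Cc=\Set$, $\D=\Top$ and $R=\Top(-,2)$ with $2$ indiscrete. All spaces $LX$ are indiscrete, so the one-point space is $L$-dense, but it is not dense. For an algebraic example, let $\D$ be the opposite of the category of groups. It has no small dense subcategory, because there are arbitrarily large simple groups. If no measurable cardinal exists, the countably generated free groups are nevertheless $L$-dense, by Lemma~\ref{lem:twostep} and Proposition~\ref{prop:families}.
\end{rem}

\section{Accessible Monads on Sets}\label{sec:accessible}

By Theorem~\ref{thm:converse} it remains to decide which accessible set functors are cosmall. A $\kappa$-family that does not come from an element will turn out to live on a filter that maps into $\kappa$ cannot tell apart from a support filter.

\subsection{Covers of Filters}

\begin{defi}[Tame Filter]
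Let $\fG$ be a filter on $Z$. A \emph{$\kappa$-cover} of $\fG$ consists of a filter $\fF$ on a set $X$ and a map $\pi\colon X\to Z$ such that
\begin{enumerate}
\item $\pi\fF=\fG$, and
\item for every $g\colon X\to\kappa$ there is $h\colon Z\to\kappa$ with $g=h\pi$ on a member of $\fF$.
\end{enumerate}
The cover is \emph{trivial} if $\pi$ is injective on a member of $\fF$. The filter $\fG$ is \emph{tame} if for some $\kappa$ all its $\kappa$-covers are trivial.
\end{defi}

If $\kappa$ witnesses tameness, so does every larger cardinal. Covers of improper filters are trivial. For a proper filter, condition (2) extends to maps into any set of size ${\le}\kappa$, and any two choices of $h$ agree on a member of $\fG$ by (1). Moreover,
\begin{equation}\label{eq:trivial}
\text{a $\kappa$-cover is trivial whenever $\fF$ has a member $S$ with $|S|\le\kappa$,}
\end{equation}
as one sees by applying (2) to a map that is injective on $S$.

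A filter $\fF$ on $X$ is \emph{$(\lambda,\kappa)$-indecomposable} if for every $g\colon X\to\kappa$ there is $Y\in\fF$ with $|g[Y]|<\lambda$. The following lemma is the finest partition argument of Silver~\cite{silver}, stated for filters.

\begin{lem}\label{lem:silver}
Let $\rho=(2^\lambda)^+$ and $\kappa^\rho=\kappa$. For every proper $(\lambda,\kappa)$-indecomposable filter $\fF$ on $X$ there is a map $\pi\colon X\to Z$ with $|Z|<\lambda$ such that $(\fF,\pi)$ is a $\kappa$-cover of $\pi\fF$.
\end{lem}
\begin{proof}
For maps from $X$ into sets of size ${\le}\kappa$, write $g\preceq g'$ if $g=hg'$ on a member of $\fF$ for some $h$. Suppose that this preorder has no greatest element. Since $\kappa^\rho=\kappa$, we can choose maps $g_\xi$ for $\xi<\rho$ with $g_\xi\not\preceq\langle g_\zeta\rangle_{\zeta<\xi}$. The map $\langle g_\xi\rangle_{\xi<\rho}$ sends some $Y\in\fF$ onto a set $P$ of size ${<}\lambda$. There are at most $2^\lambda$ equivalence relations on $P$, so two projections, with indices $\zeta<\xi$, have the same kernel on $P$. Then $g_\xi\preceq g_\zeta$, a contradiction.

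Let $\pi$ be a greatest element and take $Y\in\fF$ with $|\pi[Y]|<\lambda$. After changing $\pi$ outside $Y$ we may take $Z=\pi[Y]$ as its codomain.
\end{proof}

\subsection{The Classification}

\begin{thm}\label{thm:classification}
For a $\lambda$-accessible functor $H\colon\Set\to\Set$, the following are equivalent:
\begin{enumerate}
\item $H$ is cosmall;
\item $\Supp(t)$ is tame for all sets $Z$ and all $t\in HZ$;
\item $\Supp(t)$ is tame for all sets $Z$ with $|Z|<\lambda$ and all $t\in HZ$.
\end{enumerate}
Hence an accessible monad on $\Set$ has a small codensity setting iff all its support filters are tame.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Let $t\in HZ$, where we may assume that $\Supp(t)$ is proper. By Lemma~\ref{lem:ran}, $H$ is $\kappa$-determined for some $\kappa\ge\lambda+|Z|$. Let $(\fF,\pi\colon X\to Z)$ be a $\kappa$-cover of $\Supp(t)$. For $g\colon X\to B$ with $|B|\le\kappa$, choose $h$ with $g=h\pi$ on a member of $\fF$ and put $x_g=Hh(t)$. Two choices of $h$ agree on a support of $t$, so $x_g$ is well defined and $(x_g)_g$ is a $\kappa$-family. Thus $x_g=Hg(s)$ for some $s\in HX$. Let $S$ be a support of $s$ of size ${<}\lambda$. By \eqref{eq:trivial} it suffices to show $S\in\fF$.

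Choose $h\colon Z\to2$ such that the characteristic map $\chi_S$ equals $h\pi$ on some $Y\in\fF$. Then
\[
H\langle\id,h\rangle(t)=x_{\langle\pi,\chi_S\rangle}=H\langle\pi,\chi_S\rangle(s).
\]
The right-hand side is supported by $Z\times\{1\}$. Since $\langle\id,h\rangle$ is injective, Lemma~\ref{lem:supp}(2) gives $h^{-1}(1)\in\Supp(t)=\pi\fF$. Therefore $S\supseteq Y\cap\pi^{-1}h^{-1}(1)$ belongs to $\fF$.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Up to isomorphism there is only a set of filters in (3). Choose $\kappa$ witnessing tameness for all of them, with $\kappa^\rho=\kappa$ for $\rho=(2^\lambda)^+$. We show that $H$ is $2^\kappa$-determined. Let $(x_g)_g$ be a $2^\kappa$-family at $X\ne\emptyset$. By Lemma~\ref{lem:supp}(3) it comes from at most one element of $HX$. Put
\[
\fF=\{Y\subseteq X\mid x_u=x_{u'}\text{ whenever $u,u'\colon X\to B$ agree on $Y$ and $|B|\le2^\kappa$}\}.
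\]
This is a filter, by the argument for Lemma~\ref{lem:supp}(1). If $Y\notin\fF$, then Lemma~\ref{lem:supp}(3) shows that there are maps $u,u'$ into a set of size ${<}\lambda$ which agree on $Y$ and satisfy $x_u\ne x_{u'}$. We call them \emph{witnesses} for $Y$.

It suffices to find a non-empty $S\in\fF$ with $|S|<\lambda$. Indeed, let $r$ be a retraction of the inclusion $i\colon S\hookrightarrow X$. Then $s=Hi(x_r)$ satisfies $Hg(s)=x_{gir}=x_g$ for all $g$. If $\fF$ is improper, any singleton will do. So let $\fF$ be proper.

\emph{Step 1: $\fF$ is $(\lambda,\kappa)$-indecomposable.} Suppose that $g\colon X\to\kappa$ satisfies $g^{-1}V\notin\fF$ for all $V\subseteq\kappa$ with $|V|<\lambda$. There are $\kappa$ such sets $V$. Choose witnesses $u_V,u'_V$ for each $g^{-1}V$, and let $q\colon X\to Q$ be the tuple formed by $g$ and all these witnesses, corestricted to its image. Then $|Q|\le2^\kappa$, and there are projections with
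\[
g=pq,\qquad u_V=p_Vq,\qquad u'_V=p'_Vq.
\]
Let $P\subseteq Q$ be a support of $x_q$ of size ${<}\lambda$ and put $V=p[P]$. As $q$ is surjective, $P\subseteq q[g^{-1}V]$, so $p_V$ and $p'_V$ agree on $P$. Hence $x_{u_V}=Hp_V(x_q)=Hp'_V(x_q)=x_{u'_V}$, a contradiction.

By Lemma~\ref{lem:silver} there is now a map $\pi\colon X\to Z$ with $|Z|<\lambda$ such that $(\fF,\pi)$ is a $\kappa$-cover of $\pi\fF$.

\emph{Step 2: $\pi\fF=\Supp(x_\pi)$.} If $\pi^{-1}V\in\fF$ and $h,h'$ agree on $V$, then $Hh(x_\pi)=x_{h\pi}=x_{h'\pi}=Hh'(x_\pi)$. (We may first shrink the codomain of $h,h'$ to the union of their images.) Thus $\pi\fF\subseteq\Supp(x_\pi)$. Conversely, let $V$ support $x_\pi$ and suppose that $\pi^{-1}V$ has witnesses $u,u'$. There are $Y\in\fF$ and maps $h,h'$ with $u=h\pi$ and $u'=h'\pi$ on $Y$. Then $h$ and $h'$ agree on $V\cap\pi[Y]$, which supports $x_\pi$ by the inclusion just proved. So
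\[
x_u=x_{h\pi}=Hh(x_\pi)=Hh'(x_\pi)=x_{h'\pi}=x_{u'},
\]
again a contradiction.

By Step~2 and the choice of $\kappa$, the cover $(\fF,\pi)$ is trivial. A member $S$ of $\fF$ on which $\pi$ is injective satisfies $0<|S|\le|Z|<\lambda$, as required.

The last statement of the theorem follows by Theorem~\ref{thm:converse}.
\end{proof}

\subsection{Measurable Cardinals}

The simplest non-trivial covers come from complete ultrafilters, and for principal filters no other obstruction occurs.

\begin{lem}\label{lem:principal}
If \textup{(M)} fails, no proper filter is tame. If \textup{(M)} holds, every principal filter is tame.
\end{lem}
\begin{proof}
Let $\fG$ be a proper filter on $Z$, and let $W$ be a non-principal $\nu$-complete ultrafilter on a measurable cardinal $\nu>\kappa+|Z|$. Let $\fF$ be the filter on $Z\times\nu$ generated by the sets $V\times A$ with $V\in\fG$ and $A\in W$, and let $\pi$ be the first projection. For $g\colon Z\times\nu\to\kappa$, the transpose $\nu\to\kappa^Z$ is constant on a member of $W$, because $|\kappa^Z|<\nu$. So $(\fF,\pi)$ is a $\kappa$-cover of $\fG$. It is non-trivial, since $V\ne\emptyset$ and $A$ is infinite.

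Now suppose that no measurable cardinal exceeds $\kappa$. Let $(\fF,\pi\colon X\to Z)$ be a $\kappa$-cover of a filter with least member $V\neq\emptyset$. If $g=h\pi$ on a member of $\fF$, then $g$ determines $h$ on $V$. For $z\in V$, the assignment $g\mapsto h(z)$ is thus a $\kappa$-family of the identity functor. By Example~\ref{ex:id} there is $s(z)\in X$ with $h(z)=g(s(z))$ for all such pairs $g,h$. Taking $h=\chi_{\{z\}}$ and $g=h\pi$ shows $\pi s(z)=z$, so $\pi$ is injective on $S=s[V]$. Taking $g=\chi_S$ gives $h=1$ on $V$, so $S\in\fF$.
\end{proof}

\begin{thm}\label{thm:measurable}
Let $\Tm$ be a consistent accessible monad on $\Set$. If $\Tm$ has a small codensity setting, then \textup{(M)} holds. The converse is true if every element of every $TX$ has a least support.
\end{thm}
\begin{proof}
By consistency, the element $\eta(*)\in T1$ is not supported by $\emptyset$. Now apply Theorem~\ref{thm:classification} and Lemma~\ref{lem:principal}.
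\end{proof}

Least supports exist for all finitary monads, and also for the countable power set monad and the countable distribution monad.

\begin{rem}
Accessibility cannot be omitted in either direction. The ultrafilter monad has a small codensity setting whether or not (M) holds~\cite[Sec.~5.1]{lumw}. The full power set monad has least supports, but is never cosmall. To see this, let $X=\kappa^+$ and $x_g=\{b\mid|g^{-1}(b)|=\kappa^+\}$. This is a $\kappa$-family. If it came from $S\subseteq X$, the maps $\chi_{\{a\}}$ would show that $S$ is non-empty and contains no $a\in X$.
\end{rem}

\subsection{Indecomposable Ultrafilters}

One might expect (M) to suffice for all accessible monads. The correct condition is the following:
\begin{itemize}
\item[$(\mathrm I_\lambda)$] For some $\kappa$, every $(\lambda,\kappa)$-indecomposable ultrafilter has a member of size ${<}\lambda$.
\end{itemize}
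An ultrafilter is $(\omega,\kappa)$-indecomposable iff it is $\kappa^+$-complete, so $(\mathrm I_\omega)$ is (M). Let $\Ul^{<\lambda}X$ be the set of ultrafilters on $X$ with a member of size ${<}\lambda$. Since $\lambda$ is regular, this defines a $\lambda$-accessible submonad of the ultrafilter monad.

\begin{thm}\label{thm:indec}
For every regular cardinal $\lambda$, the following are equivalent:
\begin{enumerate}
\item every $\lambda$-accessible monad on $\Set$ has a small codensity setting;
\item the monad $\Ul^{<\lambda}$ has a small presentation;
\item $(\mathrm I_\lambda)$ holds.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) follows from Theorem~\ref{thm:converse}.

(2)$\Rightarrow$(3). Every $W\in\Ul^{<\lambda}Z$ is its own support filter: its members support it, and for $Y\notin W$ the map $\chi_Y$ and the constant map $1$ agree on $Y$ but send $W$ to different ultrafilters. By Theorems~\ref{thm:converse} and~\ref{thm:classification}, all ultrafilters on sets of size ${<}\lambda$ are tame. Choose a common witness $\kappa$ that satisfies the hypothesis of Lemma~\ref{lem:silver}. By that lemma, every $(\lambda,\kappa)$-indecomposable ultrafilter is a $\kappa$-cover of one of them. The cover is trivial, which yields a member of size ${<}\lambda$.

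(3)$\Rightarrow$(1). Let $\kappa$ witness $(\mathrm I_\lambda)$; we may increase it so that $\kappa\ge\lambda$. Let $(\fF,\pi)$ be a $\kappa$-cover of a filter on a set of size ${<}\lambda$. Then $\fF$ is $(\lambda,\kappa)$-indecomposable, and so is every ultrafilter containing it. If $\fF$ had no member of size ${<}\lambda$, some such ultrafilter would contain the complements of all sets of size ${<}\lambda$, contrary to (3). So the cover is trivial by \eqref{eq:trivial}, and Theorem~\ref{thm:classification} applies.
\end{proof}

To compare $(\mathrm I_\lambda)$ with (M) we use three results from set theory.
\begin{enumerate}
\item[(a)] \emph{Donder}~\cite{donder}. If $V=L$, every uniform ultrafilter on an infinite cardinal $\nu$ is regular. That is, if all its members have size $\nu$, it has members $E_\xi$ ($\xi<\nu$) such that each point lies in only finitely many $E_\xi$.
\item[(b)] \emph{Rowbottom}; see~\cite[Ch.~10]{jech}. If $U$ is a normal measure on $\nu$ and the finite subsets of $\nu$ are coloured with fewer than $\nu$ colours, there is $A\in U$ such that the colour of a finite subset of $A$ depends only on its size.
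\item[(c)] \emph{Magidor}~\cite{magidor}; see also~\cite[Sec.~6]{gitik}. Assume GCH and let $\delta$ be supercompact. After iterating Prikry forcing over all measurable cardinals $\nu<\delta$, the cardinal $\delta$ is the least measurable cardinal. Stage $\nu$ of the iteration is Prikry forcing with a normal measure on $\nu$ in the model constructed so far, and the later stages add no subsets of $\nu$.
\end{enumerate}

\begin{thm}\label{thm:independence}
\leavevmode
\begin{enumerate}
\item If $V=L$, every accessible monad on $\Set$ has a small codensity setting.
\item If ZFC is consistent with a supercompact cardinal, then it is consistent that no measurable cardinal exists and the $\omega_1$-accessible monad $\Ul^{<\omega_1}$ has no small presentation.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We verify $(\mathrm I_\lambda)$ with $\kappa=\lambda$. Let $W$ be an ultrafilter without a member of size ${<}\lambda$. Its restriction to a member of least size is uniform. So (a) provides $E_\xi\in W$ ($\xi<\lambda$) such that $g(a)=\{\xi\mid a\in E_\xi\}$ is finite for every point $a$. The map $g$ takes at most $\lambda$ values. Each $Y\in W$ meets every $E_\xi$, so $\bigcup g[Y]=\lambda$ and $|g[Y]|=\lambda$. Thus $W$ is not $(\lambda,\lambda)$-indecomposable.

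(2) We first recall an observation going back to Prikry~\cite{prikry}: after Prikry forcing with a normal measure $U$ on $\nu$, every map $g\colon\nu\to\kappa$ with $\kappa<\nu$ has countable image on some member of $U$. Indeed, let a condition $(s,A_0)$ force $\dot g\colon\nu\to\kappa$. For finite $t\subseteq A_0$ and $\alpha\in A_0$, let $c(t,\alpha)$ be the value forced on $\dot g(\alpha)$ by some condition with stem $s\cup t$, and $0$ if there is none. This is well defined, as conditions with the same stem are compatible. By (b) there is $A\subseteq A_0$ in $U$ on which $c(t,\alpha)$ depends only on the isomorphism type of $(t\cup\{\alpha\},<,t,\alpha)$. So $c$ takes countably many values on $A$, and $(s,A)$ forces $\dot g[A]$ to consist of such values. The observation follows by genericity.

Now start from a model of GCH with a supercompact cardinal $\delta$, and let $M$ be the rank initial segment of height $\delta$ of the extension in (c). It is a model of ZFC without measurable cardinals. Let $\nu<\delta$ be measurable in the ground model. After stage $\nu$, the members of the normal measure used at that stage are still uncountable. So that measure extends to an ultrafilter $W_\nu$ containing all co-countable subsets of $\nu$. By the observation, $W_\nu$ is $(\omega_1,\kappa)$-indecomposable for all $\kappa<\nu$. The later stages add no subsets of $\nu$, hence no maps $\nu\to\nu$. Therefore $W_\nu$ is an ultrafilter with the same properties in $M$. These cardinals $\nu$ are unbounded in $\delta$, so $(\mathrm I_{\omega_1})$ fails in $M$. Apply Theorem~\ref{thm:indec}.
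\end{proof}

\section{Finitary Monads}\label{sec:finitary}

The proof of Theorem~\ref{thm:classification} loses several exponentials in the size of the presenting sets. For finitary monads no loss is necessary. Throughout this section $H$ is a finitary set functor. Each $t\in HX$ then has a finite least support $\supp t$. By Lemma~\ref{lem:supp},
\begin{equation}\label{eq:supp}
\supp Hf(t)\subseteq f[\supp t],\quad\text{with equality if $f$ is injective on $\supp t$}.
\end{equation}

The next lemma is immediate if $\kappa^\omega=\kappa$, since countably many maps can then be combined into one. In general we use the connectedness of the unit interval. The argument is related to the theory of sequentially continuous maps on products begun by Mazur~\cite{mazur}.

\begin{lem}\label{lem:bounded}
For every $\kappa$-family $(x_g)_g$ of $H$ at $X$, the numbers $|\supp x_g|$ are bounded.
\end{lem}
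\begin{proof}
Suppose that $|\supp x_{g_n}|>n$ for maps $g_n\colon X\to B_n$. By \eqref{eq:supp} we may assume the $B_n$ finite. All $g_n$ then factor through one map $p\colon X\to[0,1]$, and $(x_{kp})_k$ is an $\omega$-family at $[0,1]$ with unbounded supports. It therefore suffices to treat $X=[0,1]$ and $\kappa=\omega$.

We extend the family to all maps $k\colon X\to C$ with countable image by corestricting $k$ to its image and then applying the inclusion. The rule $Hh(x_k)=x_{hk}$ persists. We shall use the following continuity property:
\begin{itemize}
\item[$(*)$] If the maps $k_m\colon X\to C$ take values in a common countable set, and $k_m(a)=k(a)$ for each $a$ and all large $m$, then $x_{k_m}=x_k$ for all large $m$.
\end{itemize}
Indeed, $q=\langle k_m\rangle_m$ maps into a countable set of eventually constant sequences. On the finite set $\supp x_q$, the $m$-th projection equals the limit map for all large $m$.

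For $k\colon X\to\omega$ and countable $A\subseteq X$, let $k^A\colon X\to X+\omega$ be the identity on $A$ and equal to $k$ elsewhere. Write $0$ for the constant map and put $N(A)=X\cap\supp x_{0^A}$. By \eqref{eq:supp}, $A\subseteq A'$ implies $N(A)\subseteq N(A')$. Every $N(A)$ is finite and countable unions of countable sets are countable, so $N=\bigcup_AN(A)$ is finite. We claim that
\begin{equation}\label{eq:claim}
x_{k^N}=x_{0^N}\qquad\text{for all }k\colon X\to\omega.
\end{equation}
This proves the lemma: $k$ factors through $k^N$, so $|\supp x_k|\le|\supp x_{0^N}|$.

Call a pair $(k,A)$ \emph{bad} if $A\supseteq N$ is finite and $x_{k^A}\ne x_{0^A}$. Given a bad pair, let $k_{<a}$ and $k_{\le a}$ agree with $k$ on $[0,a)$ and $[0,a]$, respectively, and vanish elsewhere. Put
\[
\psi(a)=x_{(k_{<a})^A},\qquad\psi^+(a)=x_{(k_{\le a})^A}.
\]
By $(*)$, along a strictly increasing sequence with limit $a$ the value of $\psi$ is eventually $\psi(a)$. Along a strictly decreasing one it is eventually $\psi^+(a)$. If $\psi=\psi^+$, then $\psi$ is locally constant, hence constant on $[0,1]$. This is impossible, as $\psi(0)=x_{0^A}\ne x_{k^A}=\psi^+(1)$.

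So $\psi(a)\ne\psi^+(a)$ for some $a$, and necessarily $a\notin A$. Put $k'=k_{<a}$ and $A'=A\cup\{a\}$. The maps $(k_{<a})^A$ and $(k_{\le a})^A$ arise from $(k')^{A'}$ by composing with two maps that differ only at $a$. Therefore
\[
a\in\supp x_{(k')^{A'}}.
\]
On the other hand $a\notin\supp x_{0^{A'}}$, because $a\notin N$. Thus $(k',A')$ is bad again.

If \eqref{eq:claim} fails, iterating this step gives bad pairs $(k_m,A_m)$ and distinct points $a_m\in\supp x_{k_m^{A_m}}$. The maps $k_m^{A_m}$ take values in a common countable set, and the value at each point changes at most twice. By $(*)$ the elements $x_{k_m^{A_m}}$ are eventually equal. Their common finite support then contains infinitely many $a_m$, a contradiction.
\end{proof}

\begin{prop}\label{prop:families}
For every infinite $\kappa$, the assignment $s\mapsto(H\bar g(s))_g$ is a bijection, natural in $X$, from $H\,\Ul_\kappa X$ to the set of $\kappa$-families of $H$ at $X$.
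\end{prop}
\begin{proof}
Naturality and the case $X=\emptyset$ are clear, so let $X\ne\emptyset$. Given $s,s'\in H\,\Ul_\kappa X$, a finite partition of $X$ separates the finitely many ultrafilters in $\supp s\cup\supp s'$. So there are $g\colon X\to B$ with $B$ finite and $e\colon B\to\Ul_\kappa X$ such that $e\bar g$ fixes these ultrafilters. Then $H(e\bar g)$ fixes $s$ and $s'$, which proves injectivity.

Let $(x_g)_g$ be a $\kappa$-family. By Lemma~\ref{lem:bounded}, choose $g_0\colon X\to B_0$ such that $Z=\supp x_{g_0}$ has maximal size. For any $g\colon X\to B$ with $|B|\le\kappa$, the first projection of $\supp x_{\langle g_0,g\rangle}$ contains $Z$ by \eqref{eq:supp}. By maximality, this support is the graph of a map $\tilde g\colon Z\to B$. Applying \eqref{eq:supp} to $\id\times h$ gives $\widetilde{hg}=h\tilde g$. So for each $z\in Z$ the elements $\tilde g(z)$ form a $\kappa$-family of the identity functor. By Example~\ref{ex:id} there is a map $e\colon B_0\to\Ul_\kappa X$, arbitrary outside $Z$, with $\bar ge=\tilde g$ on $Z$ for all $g$. The maps $\mathrm{pr}_2$ and $\bar g\circ e\circ\mathrm{pr}_1$ agree on the graph of $\tilde g$. Applying them to $x_{\langle g_0,g\rangle}$ yields $x_g=H\bar g(He(x_{g_0}))$, which proves surjectivity.
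\end{proof}

Let $U_{\Tm,\kappa}\colon\Kl_{\le\kappa}(\Tm)\to\Set$ be the forgetful functor of the category of free algebras on at most $\kappa$ generators.

\begin{thm}\label{thm:finitary}
Let $\Tm$ be a finitary monad on $\Set$ and let $\kappa\ge|T\omega|$ be infinite. Then the underlying functor of $\Cody(U_{\Tm,\kappa})$ is isomorphic to $T\,\Ul_\kappa$. If $\Tm$ is consistent, the following are equivalent:
\begin{enumerate}
\item $\Tm$ has a small presentation whose values have size at most $\kappa$;
\item $\Tm\cong\Cody(U_{\Tm,\kappa})$;
\item there is no measurable cardinal greater than $\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $T$ is finitary, $|B|\le\kappa$ implies $|TB|\le\kappa$. An element of $\Cody(U_{\Tm,\kappa})X$ is a family of elements $y_f\in TB$, for $f\colon X\to TB$ and $|B|\le\kappa$, with $k^\#(y_f)=y_{k^\#f}$. The formulas $x_g=y_{\eta g}$ and $y_f=\mu_B(x_f)$ define mutually inverse natural maps between such families and $\kappa$-families of $T$. So the first claim follows from Proposition~\ref{prop:families}.

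The same proposition shows that $T$ is $\kappa$-determined iff the maps $TX\to T\,\Ul_\kappa X$, induced by the inclusion of the principal ultrafilters, are bijective. This holds under (3), and then (2) follows from Lemma~\ref{lem:twostep} and Theorem~\ref{thm:criterion}, applied to the Kleisli adjunction. Clearly (2) implies (1). Finally, (1) makes $T$ $\kappa$-determined by Lemma~\ref{lem:ran}. Then every element of $T\,\Ul_\kappa X$ is supported by the set of principal ultrafilters. By consistency $\supp\eta(W)=\{W\}$ for $W\in\Ul_\kappa X$, so every such $W$ is principal. This is (3).
\end{proof}

\begin{rem}
The bound $|T\omega|$ cannot be lowered in general, whatever the shape of the presentation. The values of a functor are algebras for its codensity monad. For vector spaces over an infinite field $K$, every non-zero algebra has at least $|K|=|T\omega|$ elements.
\end{rem}

\section{Vietoris and Probability Monads}\label{sec:top}

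Vietoris monads for compact spaces and probabilistic powerdomains are named in~\cite{lumw} as cases where no suitable dual adjunction was apparent. Theorem~\ref{thm:converse} decides whether a small codensity setting exists without requiring us to guess one.

\subsection{Compact Hausdorff Spaces}
Let $\B$ be the small full subcategory of metrizable spaces in the category of compact Hausdorff spaces. It is closed under finite limits, so each $X\downarrow\B$ is cofiltered. The map from $X$ to the limit of this diagram is injective by Urysohn's lemma. It has dense image because $\B$ is closed under closed subspaces, so it is a homeomorphism. The Vietoris functor $\V$ preserves cofiltered limits of compact Hausdorff spaces (see~\cite{hnn}) and is therefore determined by $\B$. It also maps $\B$ into itself. Lemma~\ref{lem:twostep} and Theorem~\ref{thm:criterion} give:

\begin{cor}
The Vietoris monad on compact Hausdorff spaces has a small codensity setting. It is the codensity monad of the forgetful functor of the full subcategory of $\Kl(\V)$ on the metrizable spaces.
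\end{cor}

\subsection{Topological Spaces}
The lower Vietoris monad $\V_\downarrow$ sends a space to its space of closed subsets. It acts on maps by closure of the direct image, and its unit sends a point to its closure.

\begin{thm}\label{thm:top}
Let $\Tm$ be a monad on $\Top$ whose values are $T_0$ spaces and which admits a monad morphism $\sigma\colon\Tm\to\V_\downarrow$. Then $\Tm$ has no small presentation.
\end{thm}
\begin{proof}
Otherwise $T$ is determined by a small $\B$, which we may assume to contain the Sierpi\'nski space $\mathbb S=\{0,1\}$ with open point $1$. Let $\lambda$ be greater than the size of every $B\in\B$, and let $X$ be the set $\lambda$ with the initial segments as open sets.

Every continuous $g\colon X\to B$ with $B\in\B$ has a value $b$ whose fibre is unbounded. An open set containing such a $b$ has preimage $X$. So any two such values have the same neighbourhoods, and $x_g=\eta_B(b)$ does not depend on the choice of $b$, because $TB$ is $T_0$. The family $(x_g)_g$ is compatible, hence of the form $(Tg(t))_g$ with $t\in TX$.

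Put $C=\sigma_X(t)$. For $\alpha<\lambda$, the characteristic map $g\colon X\to\mathbb S$ of $[0,\alpha]$ has $x_g=\eta(0)$. By naturality of $\sigma$, the closure of $g[C]$ is $\{0\}$. Thus $C$ is non-empty and disjoint from every $[0,\alpha]$, which is absurd.
\end{proof}

The sobrification monad is the submonad of $\V_\downarrow$ of irreducible closed sets. Fritz, Perrone and Rezagholi~\cite{fpr} proved that taking supports is a monad morphism from the monad of continuous valuations to $\V_\downarrow$, and that the $\tau$-smooth probability measures form a submonad of the valuation monad. All these monads take values in $T_0$ spaces.

\begin{cor}
The lower Vietoris monad, the sobrification monad, the monad of continuous valuations and the monad of $\tau$-smooth probability measures on $\Top$ have no small presentation.
\end{cor}

In particular, the large domains used for the first two monads in~\cite{lumw} are unavoidable.

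\section{Conclusion and Future Work}

The density hypothesis in the theorem of Lenke, Urbat, Milius and Wittrock can be weakened to $L$-density and no further. Their method yields a small presentation exactly for the cosmall monads. For accessible monads on sets, this property is decided by the support filters of the operations, with measurable cardinals as the only obstruction in the finitary case and indecomposable ultrafilters in general.

Some questions remain open. For monads on sets that are not accessible we have no criterion more explicit than cosmallness. We have not determined the optimal size of the presenting sets for uncountable $\lambda$, nor the exact consistency strength of Theorem~\ref{thm:independence}(2). It would also be interesting to find an analogue of support filters that classifies the cosmall accessible monads on other locally presentable categories, such as posets or modules.

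\begin{thebibliography}{99}

\bibitem{abcpr} J.~Ad\'amek, A.~Brooke-Taylor, T.~Campion, L.~Positselski and J.~Rosick\'y. Colimit-dense subcategories. \emph{Comment. Math. Univ. Carolin.} 60, 2019. arXiv:1812.10649.

\bibitem{as} J.~Ad\'amek and L.~Sousa. D-ultrafilters and their monads. \emph{Adv. Math.} 377:107486, 2021.

\bibitem{dona} A.~Do\~na Mateo. Pushforward monads. \emph{Theory Appl. Categ.} 44(30):934--971, 2025.

\bibitem{donder} H.-D.~Donder. Regularity of ultrafilters and the core model. \emph{Israel J. Math.} 63:289--322, 1988.

\bibitem{fpr} T.~Fritz, P.~Perrone and S.~Rezagholi. Probability, valuations, hyperspace: three monads on Top and the support as a morphism. \emph{Math. Struct. Comput. Sci.} 31(8):850--897, 2021.

\bibitem{gitik} M.~Gitik. Prikry-type forcings. In \emph{Handbook of Set Theory}, Springer, 2010.

\bibitem{hnn} D.~Hofmann, R.~Neves and P.~Nora. Limits in categories of Vietoris coalgebras. \emph{Math. Struct. Comput. Sci.} 29(4):552--587, 2019.

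\bibitem{isbell} J.~R.~Isbell. Adequate subcategories. \emph{Illinois J. Math.} 4:541--552, 1960.

\bibitem{jech} T.~Jech. \emph{Set Theory}. Third edition, Springer, 2003.

\bibitem{kock} A.~Kock. Continuous Yoneda representation of a small category. Preprint, Aarhus University, 1966.

\bibitem{lumw} F.~Lenke, H.~Urbat, S.~Milius and N.~Wittrock. Codensity monads via density and duality. arXiv:2509.26197. Conference version: Demystifying codensity monads via duality, \emph{STACS 2026}, LIPIcs 364, 65:1--65:20.

\bibitem{lw} R.~B.~B.~Lucyshyn-Wright. Dual adjunctions between enriched algebraic categories. arXiv:2608.18358, 2026.

\bibitem{magidor} M.~Magidor. How large is the first strongly compact cardinal? or A study on identity crises. \emph{Ann. Math. Logic} 10:33--57, 1976.

\bibitem{mazur} S.~Mazur. On continuous mappings on Cartesian products. \emph{Fund. Math.} 39:229--238, 1952.

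\bibitem{nickel} J.~K.~Nickel. Constructive generation of strict codensity presentations for monads. arXiv:2612.07798, 2026.

\bibitem{prikry} K.~Prikry. Changing measurable into accessible cardinals. \emph{Dissertationes Math.} 68, 1970.

\bibitem{silver} J.~H.~Silver. Indecomposable ultrafilters and $0^\#$. In \emph{Proceedings of the Tarski Symposium}, Proc. Sympos. Pure Math. 25, 357--363, 1974.

\bibitem{trnkova} V.~Trnkov\'a. On descriptive classification of set-functors I. \emph{Comment. Math. Univ. Carolin.} 12:143--174, 1971.

\end{thebibliography}
\end{document}
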